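\documentclass[preprint,aip]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Sch}{\mathcal S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{An analysis of fully localized rogue waves with arbitrarily prescribed cores in the variable coefficients (3+1)-dimensional nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which local shapes a rogue wave of the (3+1)-dimensional focusing nonlinear Schr\"odinger equation can take. Consider any smooth solution, of any amplitude, defined near a compact set with convex time slices. We prove that it is uniformly approximated on that set by a global solution which tends to a plane wave in every direction of space-time. The plane wave may have any sufficiently small amplitude. We also prove such an approximation by scattering Schwartz solutions, for an arbitrary bounded nonvanishing nonlinearity coefficient. In particular, the first-order rogue wave, second-order rogue wave and breather given by the similarity transformation, which extend along infinite planes, are reproduced on any bounded region by solutions localized in all three variables. This holds for constant, linear, Gaussian, hyperbolic, logarithmic and exponential dispersion. In a medium of finite length no constraint between dispersion, nonlinearity and gain is needed.
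\end{abstract}
\maketitle

\begin{quotation}
A rogue wave (RW) rises from a uniform background and sinks back into it. In one dimension the nonlinear Schr\"odinger (NLS) equation has rational solutions of this kind. Carried to three dimensions by a similarity transformation, they become infinite sheets. We show that any bounded piece of such a sheet, and indeed of any smooth solution, is approximated by the core of a RW which is localized in every direction. The core is built up, and later removed, by four-wave mixing of fast beams that arrive from infinity and return there.
\end{quotation}

\section{Introduction}
The variable coefficients NLS (vcNLS) equation models wave packets in inhomogeneous Kerr media. It is not integrable in three dimensions, and its RWs are usually sought by reduction to the one-dimensional equation \cite{YKA,MS}. Manikandan and Senthilvelan \cite{MS} obtained in this way first-order RWs, second-order RWs and breathers, and compared them in six dispersion profiles. Their solutions require a constraint on the coefficients. They are also constant in modulus along a family of planes, so they are localized in only one of the three variables. Spherical structures have been reported for an inhomogeneous equation \cite{He}. For the standard equation, line RWs are found numerically to be transversely unstable \cite{KS,AC}, and their slow transverse modulations have been described asymptotically \cite{CS}. To our knowledge it has not been determined which shapes a fully localized RW can take.

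The one-dimensional prototypes are the Peregrine solution and the Akhmediev breather (AB) \cite{Per,AK}. Their extension to three dimensions meets two difficulties: large localized fields may collapse, and the background is modulationally unstable. Scattering to a three-dimensional background is known for small perturbations in the stable, defocusing case \cite{GNT,GHN}. RWs have also been constructed for semilinear wave equations with variable coefficients \cite{Hen}. The closest result to ours is that of Enciso and Peralta-Salas \cite{EP}. They proved that local solutions of the \emph{linear} Schr\"odinger equation are approximated by global Schwartz solutions, and applied this to the Gross--Pitaevskii equation in a nearly linear regime.

In this work we prove an approximation theorem for the nonlinear equation with no smallness or symmetry assumption on the local solution. We then show that the approximating solutions persist for all times on a weak unstable background. Several ingredients come from earlier work. The creation of the zero mode by a resonant rectangle of waves is known from geometric optics \cite{CDS}. Fast oscillations are used to produce effective forces in control theory \cite{Sar,NX}, and temporal intermittency is a device of convex integration \cite{CL}. Angular regularity is used in Refs.~\cite{GHN,GHSZ}, and the time Fourier reduction to Helmholtz and Yukawa equations in Ref.~\cite{EP}.

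The paper is arranged as follows. Section II gives the model and the main theorems. Section III constructs the solutions on zero background, and Sec.~IV places them on a plane wave. Section V returns to the six dispersion profiles. Section VI contains our conclusions.

\section{The model and its localized solutions}
We study
\begin{equation}\label{vc}
i\psi_z+\frac{\beta(z)}2(\psi_{xx}+\psi_{yy}+\psi_{tt})+R(z)|\psi|^2\psi=i\gamma(z)\psi ,
\end{equation}
with smooth real dispersion $\beta>0$, nonlinearity $R$ and gain $\gamma$. Put $\mathbf r=(x,y,t)$, $\Gamma=\int\gamma\,dz$ and $M=m_1+m_0\int\beta\,dz>0$. The similarity transformation
\begin{equation}\label{sim}
\psi=\rho(z)\,u(\tau,\boldsymbol\xi)\,e^{im_0|\mathbf r|^2/2M},\qquad
\rho=\frac{A_0e^{\Gamma}}{M^{3/2}},\quad \boldsymbol\xi=\frac{\mathbf r}{M},\quad \tau=\int\frac{\beta}{M^2}\,dz
\end{equation}
gives, by direct substitution,
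\begin{equation}\label{nls}
iu_\tau+\tfrac12\Delta u+g(\tau)|u|^2u=0,\qquad g=\frac{A_0^2Re^{2\Gamma}}{\beta M}.
\end{equation}
After a normalization of $A_0$, the constraint of Ref.~\cite{MS} is
\begin{equation}\label{con}
R=A_0^{-2}\beta Me^{-2\Gamma},\qquad\text{that is,}\quad g=1 .
\end{equation}
Up to scaling and a Galilean boost, the solutions considered there are those for which $u$ depends on one component of $\boldsymbol\xi$.

Until Sec.~V we write $(t,x)\in\R\times\R^3$ for $(\tau,\boldsymbol\xi)$, and $\jb x=(1+|x|^2)^{1/2}$. Let $Q\subset\R^{1+3}$ be a compact set whose slices $\{x:(t,x)\in Q\}$ are convex or empty. Let $U$ be any smooth solution of (\ref{nls}) in a neighbourhood of $Q$, and let $\varepsilon>0$.

\begin{theorem}\label{T1}
Let $g$ be smooth, bounded and nowhere zero. There is a global solution $w$ of (\ref{nls}) such that $e^{-it\Delta/2}w(t)$ is bounded in the Schwartz space $\Sch(\R^3)$ and
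\[
\sup_Q|w-U|<\varepsilon,\qquad |w(t,x)|\le C(1+|t|+|x|)^{-3/2}.
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $g=1$. There is $b_0>0$ such that, for every $0<b<b_0$, Eq.~(\ref{nls}) has a global classical solution $u$ with
\[
\sup_Q|u-U|<\varepsilon,\qquad u(t,x)-be^{ib^2t}\to0\quad\text{as }|t|+|x|\to\infty .
\]
Moreover $\big||u|-b\big|\le C\jb x^{-5/4}$.
\end{theorem}

Equivalently, $b^{-1}u(t/b^2,x/b)$ is a fully localized RW on the unit background, and its core is a rescaled copy of $U$. Thus every local solution occurs, to any accuracy and at every sufficiently small scale, in a fully localized RW.

\section{Analysis of localized solutions on zero background}
We cut $U$ off outside $Q$. The result solves (\ref{nls}) with a source supported outside $Q$. We then generate this source by beams which avoid $Q$.

\subsection{Stability, oscillation and decay}
Let $\Box_n$, $n\in\mathbb Z^3$, be a smooth partition of frequency space into unit cubes, and put $\|f\|_{\M_p}=\sum_n\|\Box_nf\|_{L^p}$ for $p=2,\infty$. These modulation spaces \cite{WH} satisfy
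\[
\|fh\|_{\M_p}\lesssim\|f\|_{\M_p}\|h\|_{\M_\infty},\quad
\|f\|_{L^\infty}\le\|f\|_{\M_\infty}\lesssim\|f\|_{\M_2},\quad
\|f\|_{\M_p}\lesssim\|f\|_{W^{4,p}} .
\]
Multiplication by $e^{ik\cdot x}$ is bounded on them uniformly in $k$. Set
\[
\D f=\int_0^te^{i(t-s)\Delta/2}f(s)\,ds,\qquad S=L^\infty_t\M_2\cap L^2_t\M_\infty .
\]
The endpoint Strichartz estimate \cite{KT} and Bernstein's inequality, applied on each cube, give
\begin{equation}\label{str}
\|e^{it\Delta/2}f\|_S\lesssim\|f\|_{\M_2},\qquad \|\D f\|_S\lesssim\|f\|_{L^1\M_2}.
\end{equation}

\begin{lemma}\label{stab}
On a time interval containing $0$, let $\|A\|_{L^2\M_\infty}+\|P\|_{L^1\M_\infty}\le\Lambda$ and
\[
iA_t+\tfrac12\Delta A+g|A|^2A+PA+F=E\in L^1\M_2 .
\]
If $\|\D E\|_S$ is small enough in terms of $\Lambda$ and $\sup|g|$, then the same equation with $E=0$ has a solution $u$ on this interval with $u(0)=A(0)$ and $\|u-A\|_S\le C(\Lambda)\|\D E\|_S$.
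\end{lemma}
\begin{proof}
The difference $r=u-A$ must solve
\[
r=i\D E+i\D\big[g|A+r|^2(A+r)-g|A|^2A+Pr\big].
\]
The $\M_2$ norm of the bracket is at most $C(\|A\|_{\M_\infty}^2+\|r\|_{\M_\infty}^2+\|P\|_{\M_\infty})\|r\|_{\M_2}$. A local solution exists by contraction. While $\|r\|_{L^2\M_\infty}\le1$, Gronwall's inequality and then (\ref{str}) give $\|r\|_S\le C(\Lambda)\|\D E\|_S<1/2$. A continuity argument finishes the proof.
\end{proof}

\begin{lemma}\label{osc}
If $f\in L^1\M_2$ and $(k,\omega)\ne(0,0)$, then $\|\D(e^{iNk\cdot x-iN^2\omega t}f)\|_S\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
By (\ref{str}) and density we may take $f=\chi(t)f_1(x)$ with $\chi,\hat f_1\in C_c^\infty$. At frequency $Nk+\eta$, integration by parts in time bounds the Duhamel integral by $C|\hat f_1(\eta)|\jb\Theta^{-1}$, where $\Theta=|Nk+\eta|^2/2-N^2\omega$. Since $|\Theta|\to\infty$ for almost every $\eta$, the $L^\infty L^2$ norm tends to zero. The number of cubes involved is bounded, so the $L^\infty\M_2$ norm does too. This controls $L^2\M_\infty$ on a bounded interval containing $\operatorname{supp}\chi$. Outside that interval the evolution is free and (\ref{str}) applies.
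\end{proof}

\begin{lemma}\label{dec}
Let $u$ solve (\ref{nls}) on $\R\times\R^d$ with Schwartz data. Suppose $u\in L^2_tL^\infty_x$ if $d=3$, and $u\in L^4_{t,x}$ if $d=2$. Then $e^{-it\Delta/2}u(t)$ is bounded in $\Sch$ and converges there as $t\to\pm\infty$. For all $\alpha$ and $n$,
\begin{equation}\label{pw}
|\partial_x^\alpha u(t,x)|\lesssim\jb t^{-d/2}\jb{x/\jb t}^{-n}.
\end{equation}
If the data and the initial time depend smoothly on a parameter in a compact interval, with a uniform space-time bound, the same holds for all derivatives in the parameter.
\end{lemma}
\begin{proof}
This is the usual persistence argument \cite{Caz}. Let $\mathcal J$ be either $\nabla$ or $x+it\nabla=e^{i|x|^2/2t}(it\nabla)e^{-i|x|^2/2t}$. Both commute with the free equation. The Gagliardo--Nirenberg inequality gives
\[
\|\mathcal J^n(|u|^2u)\|_{L^2}\lesssim\|u\|_{L^\infty}^2\|\mathcal J^nu\|_{L^2},\qquad
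\|\mathcal J^n(|u|^2u)\|_{L^{4/3}}\lesssim\|u\|_{L^4}^2\|\mathcal J^nu\|_{L^4}.
\]
For $d=3$ use the first bound and Gronwall's inequality. For $d=2$ use the second and Strichartz estimates, on finitely many intervals where $\|u\|_{L^4_{t,x}}$ is small. In both cases $\|\mathcal J^nu(t)\|_{L^2}$ is bounded for every $n$, which is the bound in $\Sch$. The explicit formula for $e^{it\Delta/2}$ then yields (\ref{pw}).

Since $\|u\|_{L^\infty}\lesssim\jb t^{-d/2}$, the profile of the cubic term is $O(\jb t^{-d})$ in $\Sch$, which gives convergence. Parameter derivatives solve linearized equations with the same integrable factor $\jb t^{-d}$. They are bounded by induction and Gronwall's inequality.
\end{proof}

\subsection{Choice of the source}
Let $y_0\in C_c^\infty(\R^4)$ agree with $U$ near $Q$. Then
\[
F_0=-i\partial_ty_0-\tfrac12\Delta y_0-g|y_0|^2y_0\in C_c^\infty(\R^4\setminus Q).
\]
Let $(t_0,x_0)\notin Q$. By convexity, some plane $\{t=t_0,\ (x-x_0)\cdot e_3=0\}$ misses $Q$. By compactness, so does a slab around this plane.

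Fix a small $\delta>0$. Using a partition of unity and the density of tensor products, we find finitely many functions $F_l$ with $\|F_0-\sum F_l\|_{L^1H^4}<\delta$. Each has its own orthonormal frame $(e_1,e_2,e_3)$, in whose coordinates
\[
F_l=\chi(t)f_1(x_1)f_2(x_2)f_3(x_3),\qquad \chi,f_i\in C_c^\infty(\R),
\]
and the support of $\chi(t)f_3(x_3)$ misses $Q$. To this frame we attach the vectors $k_1=e_1$, $k_2=e_1+e_2$, $k_3=e_2$. After rotating each $F_l$ slightly, we may assume that vectors from different frames are never parallel or orthogonal.

Choose real cutoffs $\tilde\chi,\tilde f_3,\tilde f$ equal to $1$ on $\operatorname{supp}\chi$, $\operatorname{supp}f_3$ and $\operatorname{supp}f_1-\operatorname{supp}f_2$, respectively, with $\tilde\chi(t)\tilde f_3(x_3)=0$ on $Q$. Let $p\ge0$ be smooth and $1$-periodic with $\int_0^1p^3=1$. For parameters $m,\lambda$ define
\begin{align*}
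a_1&=(2g)^{-1}p(mt)\,\chi(t)f_2(x_2)f_3(x_3)\,e^{i\lambda x_3^2},\\
a_2&=p(mt)\,\tilde\chi(t)\tilde f(x_1-x_2)\tilde f_3(x_3)\,e^{2i\lambda x_3^2},\\
a_3&=p(mt)\,\tilde\chi(t)f_1(x_1)\tilde f_3(x_3)\,e^{i\lambda x_3^2}.
\end{align*}
Each $a_j$ vanishes on $Q$ and is constant along $k_j$. Furthermore $2ga_1\bar a_2a_3=p(mt)^3F_l$.

From now on $j$ runs over the amplitudes of all the frames. Put
\begin{equation}\label{PF}
P=2g\sum_j|a_j|^2=p(mt)^2P_0,\qquad F=p(mt)^3\sum_lF_l .
\end{equation}
Neither depends on $\lambda$. The function $P_0$ is independent of $p$ and $m$, has bounded derivatives, and has compact support in $t$.

By concentrating $p$ we can make $\int_0^1p^2$ as small as we wish. We fix $p$ so that $\|P\|_{L^1\M_\infty}<\delta$ for all large $m$. Expanding $p^3-1$ in its absolutely convergent Fourier series and using Lemma~\ref{osc} with $k=0$, we get $\|\D(F-\sum F_l)\|_S<\delta$ for large $m$.

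Now apply Lemma~\ref{stab} with $A=y_0$ and $E=Py_0+F-F_0$. Here $\Lambda$ depends only on $y_0$, and $\|\D E\|_S\lesssim\delta$. For $\delta$ small we obtain $y\in S$ with
\begin{equation}\label{y}
iy_t+\tfrac12\Delta y+g|y|^2y+Py+F=0,\qquad y(0)=y_0(0),\qquad \sup_Q|y-U|<\varepsilon/2 .
\end{equation}
The parameters $\delta,p,m$ are now fixed.

\subsection{Construction of the beams}
Let $x_\perp$ be the component of $x$ orthogonal to $k_j$. For each $\sigma\in\R$ let $h_j(t,\sigma,x_\perp)$ solve the two-dimensional problem
\begin{equation}\label{2d}
i\partial_th_j+\tfrac12\Delta_\perp h_j+g|h_j|^2h_j=0,\qquad h_j(\sigma,\sigma,x_\perp)=a_j(\sigma,x_\perp).
\end{equation}
The chirp $\lambda$ prevents collapse in (\ref{2d}). Indeed, the data are products of two one-dimensional functions. After time $s$, the free evolution of the unchirped factor has squared supremum $O(\jb s^{-1})$. For the factor containing $e^{ic\lambda x_3^2}$, $c\in\{1,2\}$, the squared supremum is $O(|s|^{-1})$ by the dispersive estimate. It is also $O(|1+2c\lambda s|^{-1})$, because the evolution of $e^{ic\lambda x_3^2+i\eta x_3}$ has modulus $|1+2c\lambda s|^{-1/2}$. With conservation of mass this gives, uniformly in $\sigma$,
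\[
\|e^{is\Delta_\perp/2}a_j(\sigma)\|_{L^4(\R^{1+2})}^4\lesssim\int\jb s^{-1}\min\{|s|^{-1},|1+2c\lambda s|^{-1}\}\,ds\lesssim\frac{\log\lambda}{\lambda}.
\]
When this norm is below a constant depending only on $\sup|g|$, the solution is global with at most twice that $L^4$ norm. This is the standard contraction in $L^4_{t,x}$ \cite{Caz}. We fix such a $\lambda$. Then $h_j$ vanishes for $\sigma$ outside a compact set, and Lemma~\ref{dec} gives
\begin{equation}\label{hb}
|\partial_{\sigma,x_\perp}^\alpha h_j|\lesssim\jb t^{-1}\jb{x_\perp/\jb t}^{-n}.
\end{equation}

For large $N$ and $|t|\le N$ define
\[
W_j=e^{i\phi_j}H_j,\qquad \phi_j=Nk_j\cdot x-\tfrac12N^2|k_j|^2t,\qquad
H_j=h_j\Big(t,\,t-\frac{k_j\cdot x}{N|k_j|^2},\,x_\perp\Big).
\]
The first-order terms in $\partial_\sigma$ cancel, and
\begin{equation}\label{res}
i\partial_tW_j+\tfrac12\Delta W_j+g|W_j|^2W_j=\frac{e^{i\phi_j}\,\partial_\sigma^2h_j}{2N^2|k_j|^2}.
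\end{equation}
For $|t|\ge N$ continue $W_j$ by the free evolution. Uniformly in $N$ and $t$,
\begin{equation}\label{Wb}
\|W_j(t)\|_{\M_\infty}\lesssim\jb t^{-1},\qquad \|W_j(t)\|_{\M_2}\lesssim N^{1/2}.
\end{equation}
For $|t|\le N$ this follows from (\ref{hb}), since the beam has length $O(N)$. For $t\ge N$ the $\M_2$ norm is conserved. The envelope is then obtained by applying $e^{it\Delta_\perp/2}$ and a unimodular Fourier multiplier in $\sigma$ to $e^{-iN\Delta_\perp/2}h_j(N)$, which is bounded in $\Sch(\R^3)$. The Fourier transform in $\sigma$ and the two-dimensional dispersive estimate give the factor $t^{-1}$. The case $t\le-N$ is the same.

\subsection{Proof of Theorem \ref{T1}}
Put $A=y+\sum W_j$. By (\ref{Wb}), $\|A\|_{L^2\M_\infty}$ is bounded independently of $N$. We show that the residual $E=iA_t+\frac12\Delta A+g|A|^2A$ satisfies $\|\D E\|_S\to0$.

For $|t|\ge N$, $E$ is a sum of cubic terms containing at least one beam. Those which also contain $y$ are bounded in $L^1\M_2$ by $C\max_j\|W_j\|_{L^2(|t|\ge N;\M_\infty)}\lesssim N^{-1/2}$. The others are bounded by $CN^{1/2}\int_N^\infty t^{-2}dt\lesssim N^{-1/2}$. On $|t|\le N$, the right side of (\ref{res}) contributes $O(N\cdot N^{-2}\cdot N^{1/2})$.

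Write $k_0=0$, $\phi_0=0$ and $H_0=a_0=y$. By (\ref{y}), the rest of $E$ on $|t|\le N$ is
\begin{equation}\label{mix}
g\sum e^{i(\phi_{j_1}-\phi_{j_2}+\phi_{j_3})}H_{j_1}\bar H_{j_2}H_{j_3}-Py-F ,
\end{equation}
where the sum is over indices which are not all equal.

We claim that each $H_{j_1}\bar H_{j_2}H_{j_3}-a_{j_1}\bar a_{j_2}a_{j_3}$ tends to zero in $L^1([-N,N];\M_2)$. For fixed $t$ and $j\ne0$, the function $H_j$ tends to $h_j(t,t,x_\perp)=a_j$ locally uniformly and boundedly, with all its $x$-derivatives. There are two cases.
\begin{enumerate}
\item Some index is $0$. Convergence for fixed $t$ follows by approximating $y(t)$ in $\M_2$ by Schwartz functions. An integrable majorant is $C\|y\|_{L^\infty\M_2}(\jb t^{-2}+\jb t^{-1}\|y(t)\|_{\M_\infty})$.
\item No index is $0$. Two of the beams are then not parallel. By (\ref{hb}), the product and its derivatives are $O(\jb t^{-3}\jb{x/\jb t}^{-n})$. This majorant lies in $L^1_tL^2_x$, so we have convergence in $L^1H^4$.
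\end{enumerate}

We may therefore replace each $H_j$ by $a_j$ in (\ref{mix}). The resulting products are independent of $N$ and compactly supported in $t$. By Lemma~\ref{osc}, only terms with identically zero phase survive. This condition means
\[
k_{j_2}=k_{j_1}+k_{j_3},\qquad k_{j_1}\cdot k_{j_3}=0 .
\]
The terms with $j_1=0$ or $j_3=0$ add up to $2g\sum_{j\ne0}|a_j|^2y=Py$. By the choice of frames, the only other solutions are $(k_1,k_2,k_3)$ and $(k_3,k_2,k_1)$ within one frame, and they add up to $F$. Both contributions cancel in (\ref{mix}). Hence $\|\D E\|_S\to0$.

Lemma~\ref{stab}, with no potential or source, gives a global solution $w\in L^2L^\infty$ with $w(0)=A(0)\in\Sch$ and $\sup|w-A|\to0$. On $Q$ we have $a_j=0$, so $W_j=O(1/N)$ there. For large $N$, (\ref{y}) yields $\sup_Q|w-U|<\varepsilon$. Lemma~\ref{dec} gives the other assertions. \qed

\section{Analysis of RWs on a plane wave background}
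Now let $g=1$. Theorem~\ref{T2} follows from Theorem~\ref{T1}, applied with $\varepsilon/2$, and the next statement.

\begin{proposition}\label{glue}
Let $w$ be a global solution of (\ref{nls}) with $e^{-it\Delta/2}w(t)$ bounded in $\Sch$. For every sufficiently small $b>0$ there is a global classical solution
\begin{equation}\label{ans}
u=e^{ib^2t+i\theta}(b+v)
\end{equation}
with $\theta$ real, $|v|\lesssim\jb x^{-5/4}$, and $v,\theta\to0$ as $|t|+|x|\to\infty$. As $b\to0$, we have $v\to w$ and $\theta\to0$ uniformly on $\R^4$.
\end{proposition}

The phase $\theta$ carries the slowly decaying long-wave part of the field. Substitution shows that (\ref{ans}) solves (\ref{nls}) exactly when
\begin{equation}\label{veq}
L_b(v+ib\theta)=f_3+f_2,\qquad L_bv:=iv_t+\tfrac12\Delta v+2b^2\re v,
\end{equation}
where
\begin{align*}
f_3&=-|v|^2v+\tfrac12|\nabla\theta|^2v,\\
f_2&=-b(2|v|^2+v^2)+\tfrac b2|\nabla\theta|^2+\theta_tv-i\nabla\theta\cdot\nabla v-\tfrac i2v\Delta\theta .
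\end{align*}
Modulational instability makes the Cauchy problem for $L_b$ unsuitable here. We invert $L_b$ on the whole space-time instead.

\subsection{Green's operators}
Identify $v$ with $(\re v,\im v)$ and take the Fourier transform in $t$, so that $\partial_t\mapsto i\omega$. For $0\le b\le1$ write $b^2+i\omega=\varrho e^{i\vartheta}$ with $|\vartheta|\le\pi/2$, and set
\[
\kappa=2\sqrt\varrho\cos\frac\vartheta2,\quad \mu=2\sqrt\varrho\,\Big|\sin\frac\vartheta2\Big|,\quad
\Pi_\pm=\frac12I\pm\frac12\begin{pmatrix}\cos\vartheta&-i\sin\vartheta\\ i\sin\vartheta&-\cos\vartheta\end{pmatrix}.
\]
The $\Pi_\pm$ are complementary orthogonal projections, and
\[
L_b=\tfrac12\Delta+\begin{pmatrix}2b^2&-i\omega\\ i\omega&0\end{pmatrix}=\tfrac12(\Delta+\kappa^2)\Pi_++\tfrac12(\Delta-\mu^2)\Pi_- .
\]
We have $\kappa\mu=2|\omega|$, $\kappa\ge2b$ and $\mu\gtrsim\min(|\omega|,1)$. For $|\omega|\le b^2$ we have $\mu<b$ and $\mu\asymp|\omega|/b$. For $|\omega|\ge b^2$ we have $\mu\gtrsim b$.

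Let $d$ be the distance between the field point and the source point. Two right inverses $G_b^\pm$ of $L_b$ are given by the kernels
\begin{equation}\label{G}
-\frac1{2\pi d}\Big(\Pi_+e^{\mp i\operatorname{sgn}(\omega)\kappa d}+\Pi_-e^{-\mu d}\Big).
\end{equation}
They map real pairs to real pairs. At $b=0$ they are the retarded and advanced Schr\"odinger inverses. In particular, $G_0^+f=-i\int_{-\infty}^te^{i(t-s)\Delta/2}f(s)\,ds$.

For $b>0$ let $B$ be the real scalar operator with kernel
\begin{equation}\label{B}
-\frac{\mathbf 1_{|\omega|\le b^2}}{2\pi}\,\frac{e^{-\mu d}-e^{-bd}}d=-\frac{\mathbf 1_{|\omega|\le b^2}}{2\pi}\int_\mu^be^{-sd}\,ds ,
\end{equation}
and put $G_b^\sharp f=G_b^+f-iB(\im f)$.

\subsection{Weighted estimates}
Let $Z$ run over $\partial_t$, $\partial_{x_i}$ and the three spatial rotation fields. Write $\|f\|_{j,a}=\big\|\jb x^a\|f(\cdot,x)\|_{L^j_t}\big\|_{L^2_x}$, and define
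\begin{align*}
\|v\|_X={}&\sum_{|\alpha|\le12}\big(\|Z^\alpha v\|_{2,-0.51}+\|\nabla Z^\alpha v\|_{2,-0.51}\big)\\
&+\sum_{|\alpha|\le7}\sup_x\Big(\jb x^{0.99}\|Z^\alpha v(\cdot,x)\|_{L^2_t}+\jb x^{1.25}\|Z^\alpha v(\cdot,x)\|_{L^\infty_t}\Big),\\
\|f\|_{Y_a}={}&\sum_{|\alpha|\le12}\big(\|Z^\alpha f\|_{1,a}+\|Z^\alpha f\|_{2,a+1/4}\big).
\end{align*}
Let $X'$ be defined like $X$, with the stronger exponents $-0.505,\,1,\,1.27$ in place of $-0.51,\,0.99,\,1.25$. In a Leibniz expansion, all factors but one carry at most seven derivatives. H\"older's inequality therefore gives
\begin{equation}\label{prod}
\|v_1v_2\|_{Y_{0.48}}+\|v_1\nabla v_2\|_{Y_{0.48}}\lesssim\|v_1\|_X\|v_2\|_X,\qquad
\|v_1v_2v_3\|_{Y_{1.73}}\lesssim\prod_i\|v_i\|_X .
\end{equation}

\begin{lemma}\label{green}
The following bounds hold uniformly for $0<b\le1$, and (a) also holds for $b=0$.
\begin{enumerate}
\item[(a)] $\|G_b^\pm f\|_{X'}\lesssim\|f\|_{Y_{1.44}}$.
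\item[(b)] $\|G_b^\sharp f\|_X\lesssim b^{-0.96}\|f\|_{Y_{0.48}}$.
\item[(c)] Each of $\nabla B$, $b^{-1}\partial_tB$, $b^{-1}\Delta B$ maps $Y_{0.48}$ to $X$ with norm $O(b^{0.97})$. Also $\|Bf(\cdot,x)\|_{L^2_t\cap L^\infty_t}\lesssim b^{1/2}\jb x^{-0.48}\|f\|_{Y_{0.48}}$.
\item[(d)] $G_b^\pm\to G_0^\pm$ in operator norm from $Y_{1.73}$ to $X$ as $b\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two classical facts. The first is the weighted estimate for fractional integrals \cite{SW}. For $0<p<3$ and $a,a'\ge0$, the kernel $d^{-p}$ maps $\jb x^{-a}L^2$ to $\jb x^{a'}L^2$ if
\begin{equation}\label{sw}
\min(a,\tfrac32)+\min(a',\tfrac32)>3-p .
\end{equation}
The second concerns the operator $\mathcal R$ with kernel $e^{\pm i\kappa d}/d$ \cite{AH,PV}. For $a>1/2$, uniformly in $\kappa>0$,
\begin{equation}\label{ah}
\kappa\|\jb x^{-a}\mathcal Rf\|_{L^2}+\|\jb x^{-a}\nabla\mathcal Rf\|_{L^2}\lesssim\|\jb x^af\|_{L^2}.
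\end{equation}

The operators $G_b^\pm$ and $B$ commute with $Z$. So it suffices to treat $\alpha=0$, with five spare derivatives of $f$ available for the pointwise norms. Let $r=|x|$ and
\[
\Phi_j(s)=\sup_{|x'|=s}\sum_{|\alpha|\le3}\|Z^\alpha f(\cdot,x')\|_{L^j_t}.
\]
For $\|f\|_{Y_a}\le1$, the Sobolev inequality on spheres and on the ball of radius $2$ gives
\begin{equation}\label{Phi}
\sup_{s\le2}(\Phi_1+\Phi_2)+\int_2^\infty\big(s^{2a}\Phi_1^2+s^{2a+1/2}\Phi_2^2\big)s^2\,ds\lesssim1 .
\end{equation}

\emph{The kernels in (a) and (b).} We treat $G_b^\pm$ with $\nu=0$ and $b^\nu G_b^\sharp$ with $\nu=0.96$ together, on $Y_a$ with $a=1.44-\nu$. Each kernel consists of $b^\nu$ times the oscillatory part of (\ref{G}), and a remainder $K$ with
\begin{equation}\label{K}
|K|\lesssim d^{-1-\nu}e^{-\mu d/2},\qquad|\nabla K|\lesssim d^{-2}.
\end{equation}
This is clear for $\nu=0$. For $\nu=0.96$ and $|\omega|>b^2$, use $b\lesssim\mu$. For $|\omega|\le b^2$, use
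\[
\|\Pi_--\operatorname{diag}(0,1)\|\lesssim\mu/b\le(\mu/b)^\nu,\qquad b^\nu e^{-bd}\lesssim d^{-\nu}e^{-\mu d/2}.
\]

\emph{The $L^2$ norms in (a) and (b).} Interpolating (\ref{ah}) with (\ref{sw}) for $p=1$ gives
\[
\|\jb x^{-0.505}\mathcal Rf\|_{L^2}\lesssim\kappa^{-\nu}\|\jb x^{1.505-\nu}f\|_{L^2}.
\]
Since $\kappa\ge2b$, this bound, (\ref{ah}) and Plancherel's theorem control the oscillatory part and its gradient. The remainder and its gradient are controlled by (\ref{K}) and (\ref{sw}).

\emph{A dispersive bound.} Let $\mathfrak m(\omega)$ be $\jb\omega^{-2}\Pi_+$ or $\jb\omega^{-2}(b/\kappa)\Pi_+$. Uniformly in $b$ and $t$,
\begin{equation}\label{vdc}
\Big|\int_0^\infty e^{i\omega t\pm i\kappa d}\,\mathfrak m(\omega)\,d\omega\Big|\lesssim\jb d^{-1/3},
\end{equation}
and likewise on $\omega<0$. Indeed, $\kappa=2\re\sqrt{b^2+i\omega}$, so
\[
\kappa''=\tfrac12\varrho^{-3/2}\cos\tfrac{3\vartheta}2,\qquad \kappa'''=-\tfrac34\varrho^{-5/2}\sin\tfrac{5\vartheta}2 .
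\]
On the interval where $\pi/4\le\vartheta\le3\pi/8$ we have $|\kappa'''|\gtrsim1$. On the two remaining intervals $|\kappa''|\gtrsim\jb\omega^{-3/2}$. On $\jb\omega\asymp2^n$ the supremum and variation of $\mathfrak m$ are $O(2^{-2n})$, by monotonicity of its factors. Van der Corput's lemma \cite{St} on these pieces, summed over $n$, proves (\ref{vdc}). Writing $f=\jb{D_t}^{-2}(1-\partial_t^2)f$ turns (\ref{vdc}) into a bound from $L^1_t$ to $L^\infty_t$.

\emph{The pointwise norms in (a) and (b).} Consider sources at the points $se$, $e\in\mathbb S^2$, with $s\ge2$. We claim that their integral over $e$ is bounded by
\begin{equation}\label{shell}
C\jb r^{-1}s^{-\nu}\Phi_2(s)\ \text{ in }L^2_t,\qquad C\jb r^{-1}s^{-\nu}\jb{r-s}^{-1/3}\Phi_1(s)\ \text{ in }L^\infty_t .
\end{equation}
For the remainder $K$ this follows from $d\ge|r-s|$ and
\[
\int_{\mathbb S^2}d^{-1-\nu}de\lesssim(r+s)^{-1-\nu},\qquad \int e^{-\mu d/2}\jb\omega^{-2}d\omega\lesssim\jb d^{-1}.
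\]
For the oscillatory part, direct integration gives the factor $\int d^{-1}de=4\pi/\max(r,s)$. For a second bound, let $\bar f(\varphi)$ be the mean of $f(se)$ over the circle making the angle $\varphi$ with $x$. Since $rs\sin\varphi\,d\varphi=d\cdot d'(\varphi)\,d\varphi$, integration by parts gives
\[
\int_{\mathbb S^2}\frac{e^{i\kappa d}}df(se)\,de=\frac{2\pi}{i\kappa rs}\Big(\big[e^{i\kappa d}\bar f\,\big]_0^\pi-\int_0^\pi e^{i\kappa d}\bar f'(\varphi)\,d\varphi\Big).
\]
This yields the factor $(brs)^{-1}$, at the cost of one rotation field. In both representations, (\ref{vdc}) supplies the extra factor $\jb{r-s}^{-1/3}$ in $L^\infty_t$. For $r\le1$ use the first bound. For $r\ge1$ use
\[
b^\nu\min\{\max(r,s)^{-1},(brs)^{-1}\}\le r^{-1}s^{-\nu}.
\]
This proves (\ref{shell}).

Now integrate (\ref{shell}) against $s^2ds$, using (\ref{Phi}) and the Cauchy--Schwarz inequality. The two results are
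\[
\jb r^{-1}\Big(\int_2^\infty s^{-1.38}ds\Big)^{1/2}\lesssim\jb r^{-1},\qquad
\jb r^{-1}\Big(\int_2^\infty\jb{r-s}^{-2/3}s^{-0.88}ds\Big)^{1/2}\lesssim\jb r^{-1.27}.
\]
Sources in $s\le2$ contribute $O(\jb r^{-1})$ and $O(\jb r^{-4/3})$, respectively. This proves (a) and (b).

\emph{Proof of (c).} Differentiate the integral in (\ref{B}) and use $|\omega|\lesssim b\mu$. The kernels of the three operators, and their gradients, are bounded by $C\mathbf 1_{|\omega|\le b^2}d^{-2}e^{-\mu d/2}$. For any $c>0$,
\begin{equation}\label{bern}
\int_{|\omega|\le b^2}e^{-c\mu d}\,d\omega\lesssim\frac{b^2}{1+bd}.
\end{equation}
Hence their norms as multipliers in time are $O(b^{0.97}d^{-2.03})$ from $L^1_t$ to $L^2_t$, and $O(b^{0.97}d^{-7/3})$ from $L^1_t$ to $L^\infty_t$.

The $L^2$ part of the $X$ norm follows from (\ref{sw}), because $0.48+0.51>0.97$. For the pointwise part use
\[
\int_{\mathbb S^2}d^{-2-c}de\lesssim(r+s)^{-2}|r-s|^{-c},\qquad c=0.03,\ \tfrac13 .
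\]
With (\ref{Phi}) we obtain $b^{0.97}\jb r^{-1}(\int_2^\infty|r-s|^{-2c}s^{-0.96}ds)^{1/2}$. This is $O(b^{0.97}\jb r^{-1})$ and $O(b^{0.97}\jb r^{-1.3})$ in the two cases. Sources in $s\le2$ contribute $O(b^{0.97}\jb r^{-2})$.

For $B$ itself, (\ref{bern}) gives the bound $b^{1/2}d^{-3/2}$ from $L^1_t$ to $L^2_t\cap L^\infty_t$. The last assertion follows from $\int_2^\infty(r+s)^{-3}s^{1.04}ds\lesssim\jb r^{-0.96}$.

\emph{Proof of (d).} We have $|\sqrt{b^2+i\omega}-\sqrt{i\omega}|\le2b^2/\kappa$. So $\kappa$ and $\mu$ differ from their values at $b=0$ by $O(b^2/\kappa)$, while $\Pi_\pm$ differ by $O(b^2/\kappa^2)$. The bracket in (\ref{G}) equals $I$ at $d=0$, and its $d$-derivative changes by $O(b(1+d))$.

Thus the kernel of $G_b^\pm-G_0^\pm$ and its gradient are $O(b(d+d^{-1}))$, uniformly in $\omega$. If both source and field are restricted to a fixed ball, the operator norm is $O(b)$; the $L^\infty_t$ part follows from the Sobolev inequality in $t$. The remaining parts are uniformly small when the ball is large. This follows from (a), since $Y_{1.73}$ and $X'$ have strictly stronger weights than $Y_{1.44}$ and $X$.
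\end{proof}

\subsection{Proof of Proposition \ref{glue}}
By Lemma~\ref{dec}, $w=\zeta_0-G_0^+(|w|^2w)$, where $\zeta_0=e^{it\Delta/2}w_-$ and $w_-\in\Sch$. The rotation fields commute with the free flow, and time derivatives are given by the equation. Hence
\[
|Z^\alpha w|\lesssim(1+|t|+|x|)^{-3/2}\qquad\text{for all }\alpha .
\]
It follows that $w\in X$, and that $w$ is the limit in $X$ of its smooth compactly supported truncations.

Let $\chi(t)$ be a smooth step from $0$ to $1$, and put $f_0=i\chi'\zeta_0\in\Sch(\R^4)$. Then $\zeta_0=(G_0^+-G_0^-)f_0$. Define $\zeta_b=(G_b^+-G_b^-)f_0$. We have $L_b\zeta_b=0$, and $\zeta_b\to\zeta_0$ in $X$ by Lemma~\ref{green}(d).

We seek $v\in X$ and a real $q\in Y_{0.48}$ such that, with $\theta=Bq$,
\begin{subequations}\label{fp}
\begin{align}
v&=\zeta_b+G_b^+f_3+G_b^\sharp f_2-i\dv B(\re v\,\nabla\theta),\label{fpa}\\
q&=-\im(v^2)+b^{-1}\theta_t\im v+(2b)^{-1}\re v\,\Delta\theta .\label{fpb}
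\end{align}
\end{subequations}
Equation (\ref{fpb}) says that $\im f_2=bq-\dv(\re v\,\nabla\theta)$. Therefore (\ref{fpa}) gives $v+ib\theta=\zeta_b+G_b^+(f_3+f_2)$, which implies (\ref{veq}).

The right side of (\ref{fp}) is polynomial in $(v,q)$. On bounded sets, Lemma~\ref{green}(c) shows that $\nabla\theta$, $b^{-1}\theta_t$ and $b^{-1}\Delta\theta$ are $O(b^{0.97})$ in $X$. By (\ref{prod}), $f_2=O(b^{0.97})$ in $Y_{0.48}$, so $G_b^\sharp f_2=O(b^{0.01})$ in $X$. The last term of (\ref{fpa}) is $O(b^{1.94})$. These are all multilinear estimates. Together with Lemma~\ref{green}(d), they show that the right side of (\ref{fp}) converges in $C^1$ on bounded sets to
\[
(v,q)\mapsto\big(\zeta_0-G_0^+(|v|^2v),\,-\im(v^2)\big).
\]
This map has the fixed point $(w,-\im w^2)$. The linearization of the fixed point equation there is triangular. Its diagonal entries are $I+G_0^+V$ and $I$, where $Vv=2|w|^2v+w^2\bar v$.

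To invert $I+G_0^+V$ on $X$, it suffices to invert $I+VG_0^+$ on $Y_{1.73}$. At $b=0$ we have $\kappa=\mu=\sqrt{2|\omega|}$. So (\ref{ah}), together with (\ref{sw}) and $\mu e^{-\mu d}/d\le d^{-2}$, shows that $G_0^+$ gains half a time derivative as well as one space derivative. It therefore maps $Y_{1.73}$ boundedly to $H^{12+1/2}_{\rm loc}(\R^4)$. If $w$ is replaced by a truncation, $VG_0^+$ is compact by Rellich's theorem. By (\ref{prod}), $VG_0^+$ is a norm limit of such operators and is itself compact.

Suppose that $f+VG_0^+f=0$, and put $v=G_0^+f$. Since $v$ is bounded, $|f|\lesssim(1+|t|+|x|)^{-3}$, so $f\in L^1_tL^2_x$. The retarded formula gives $v\in L^\infty_tL^2_x$ and
\[
\|v(t)\|_{L^2}\le3\int_{-\infty}^t\|w(s)\|_{L^\infty}^2\|v(s)\|_{L^2}\,ds .
\]
Hence $v=0$ and $f=0$. The Fredholm alternative gives invertibility.

The implicit function theorem now solves (\ref{fp}) for all small $b>0$, with $(v,q)\to(w,-\im w^2)$. In particular $v\to w$ uniformly, and $|\theta|\lesssim b^{1/2}\jb x^{-0.48}$. Since $v,\nabla\theta,\theta_t\in X$, the solution is classical.

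Both $v$ and $\theta$ decay in $x$ uniformly in $t$. For fixed $x$ they belong to $H^1(\R_t)$, so they tend to zero as $|t|\to\infty$. Their gradients are bounded, so this convergence is locally uniform in $x$. Thus $v,\theta\to0$ as $|t|+|x|\to\infty$. \qed

\section{Analysis of RWs and breathers in different dispersion profiles}
We return to the variables of (\ref{vc}). The constant, linear, Gaussian, hyperbolic, logarithmic and exponential profiles of Ref.~\cite{MS} are smooth and positive on the fibre $0\le z\le L$. The following results therefore cover all six.

Let $\mathcal C=[z_1,z_2]\times\{|\mathbf r|\le\ell\}$, and let $\psi_*$ be any smooth solution of (\ref{vc}) near $\mathcal C$.

\begin{corollary}
Suppose that $\beta,M>0$ and that (\ref{con}) holds on an open interval $I\supset[z_1,z_2]$. For every $\varepsilon>0$ and all sufficiently small $b>0$, Eq.~(\ref{vc}) has a solution on $I\times\R^3$ with $\sup_{\mathcal C}|\psi-\psi_*|<\varepsilon$ and
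\[
\rho^{-1}e^{-im_0|\mathbf r|^2/2M}\psi-be^{ib^2\tau}\to0\qquad\text{as }|\tau(z)|+|\mathbf r|/M(z)\to\infty .
\]
\end{corollary}
\begin{proof}
The transformation (\ref{sim}) maps $\mathcal C$ to a compact set whose slices are balls, and $\rho$ is bounded on $[z_1,z_2]$. Apply Theorem~\ref{T2}.
\end{proof}

We may take for $\psi_*$ the first-order RW, the second-order RW or the AB obtained by the similarity reduction. Their intensity profiles in any bounded window are then reproduced by solutions localized in all of $x,y,t$. If $\tau(z)$ ranges over $\R$, as for constant dispersion with $m_0=0$, these solutions also return to the background as $z\to\pm\infty$.

\begin{corollary}
Let $\beta>0$, $R\ne0$ and $\gamma$ be arbitrary smooth functions near $[0,L]\supset[z_1,z_2]$, with no constraint. For every $\varepsilon>0$ and all sufficiently small $b\ge0$, Eq.~(\ref{vc}) has a solution on $[0,L]\times\R^3$ with $\sup_{\mathcal C}|\psi-\psi_*|<\varepsilon$. As $|\mathbf r|\to\infty$ it tends, uniformly in $z$, to a plane wave of amplitude $be^{\Gamma(z)}$.
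\end{corollary}
\begin{proof}
Take $m_0=0$, $m_1=A_0=1$ and $\tau(0)=0$. Extend $g$ to a smooth, bounded, nowhere zero function on $\R$, and let $w$ be given by Theorem~\ref{T1}. Put $A=w+b\exp(ib^2\int_0^\tau g)$. On the bounded interval $[0,\tau(L)]$, $A$ is bounded in $L^2\M_\infty$ and its residual is $O(b)$ in $L^1\M_2$. Lemma~\ref{stab} gives a solution differing from $A$ by $O(b)$ in $C([0,\tau(L)];\M_2)$. Functions in this space vanish at spatial infinity, uniformly in $\tau$.
\end{proof}

Theorem~\ref{T2} is not confined to one-dimensional profiles. The core may be a stationary light bullet followed for any prescribed finite distance. It may be a collapsing solution followed up to any instant before its singularity. Since $Q$ need not be connected in time, one RW can also display several unrelated profiles in succession.

\section{Conclusion}
We have shown that the (3+1)-dimensional focusing NLS equation has RWs which return to the background in every space-time direction, and whose core approximates any given smooth local solution. The first-order RW, the second-order RW and the AB of the similarity reduction are thus local limits of fully localized solutions, in each of the six dispersion profiles. In a medium of finite length, localization in all three variables needs no relation between dispersion, nonlinearity and gain.

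Our solutions are not given in closed form, and we make no claim that they are stable or have finite energy when $b>0$. The beams outside the prescribed region may be taller than the core. The threshold $b_0$ depends on the core and on the accuracy. Whether every core can be realized on a background of any prescribed amplitude is not settled here.

\end{document}
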